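\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fn{\mathfrak{n}}
\def\fo{\mathfrak{o}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\fv{\mathfrak{v}}
\def\ev{{\overline{0}}}
\def\od{{\overline{1}}}
\def\sub{\subseteq}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
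\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Sylow conjugacy for supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Serganova, Sherman and Vaintrob that the Sylow subgroups of a complex quasireductive supergroup are conjugate. The main point is that suitable odd elements can be moved into any splitting subgroup by a maximal \emph{compact} subgroup. This replaces the theory of volumes, the classification of $0$-groups, and the representation theory in the original proof.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

In this paper we reprove the main theorem of \cite{SSV}: the Sylow subgroups of a quasireductive supergroup form one conjugacy class. We deduce it from a fixed point theorem for odd vector fields, together with some linear algebra.

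\subsection{Finite groups}
Let $K$ be a subgroup of a finite group $G$, and let $\Bbbk$ be a field of characteristic $p$. The constants are a direct summand of $\Bbbk[G/K]$ exactly when $p$ does not divide $|G/K|$. In that case every $p$-subgroup has a fixed point on $G/K$, and the conjugacy of Sylow $p$-subgroups follows.

\subsection{Sylow subgroups of supergroups}
A complex affine algebraic supergroup $\GG$ is \emph{quasireductive} if its underlying group $\GG_0$ is reductive, possibly disconnected. Following Serganova and Sherman \cite{SSh}, a quasireductive subgroup $\KK\sub\GG$ is \emph{splitting} if the constants are a direct summand of the $\GG$-module $\C[\GG/\KK]$. The minimal splitting subgroups are called \emph{Sylow subgroups}.

Small splitting subgroups of the simple supergroups were found in \cite{SSh} and \cite{SV}. Their minimality and uniqueness were proved in \cite{SSh} for $Q(n)$ and in defect one, and conjectured for all contragredient supergroups. The general problem was solved by Serganova, Sherman and Vaintrob.

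\begin{thm}[Thm.~1.1 of \cite{SSV}]\label{thm main}
Every quasireductive supergroup $\GG$ has a splitting subgroup $\OO$ such that each splitting subgroup of $\GG$ contains a $\GG_0$-conjugate of $\OO$. In particular, any two Sylow subgroups of $\GG$ are $\GG_0$-conjugate.
\end{thm}

The proof in \cite{SSV}, which is the only earlier one we know, has three stages. First, Berezin integration on CS manifolds is used to characterize splitting subgroups by a nonvanishing volume. Next, the supergroups with no proper splitting subgroup, called $0$-groups, are classified, and their simple modules and extensions are studied. Finally, the standard representations of $\mathfrak{gl}$, $\mathfrak{osp}$ and $\mathfrak{pe}$ are decomposed under a Sylow subgroup, in the last case using the list of quasi-minuscule representations. Our proof needs none of these stages, nor the uniqueness results of \cite{SSh}.

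\subsection{Compact forms}
Let $U\sub\GG_0$ be a maximal compact subgroup, and let $\sigma$ be the complex conjugation of $\GG_0$ which fixes $U$. For $x\in\fg_\od$ put $x^2=\frac12[x,x]$. We call $x$ \emph{$U$-homological} if $x^2\in\Lie T$ for some $\sigma$-stable torus $T\sub\GG_0$ which fixes $x$. For example, this holds with $T=1$ whenever $x^2=0$.

\begin{thm}\label{thm fixed point}
Let $\KK\sub\GG$ be a splitting subgroup with $\sigma(\KK_0)=\KK_0$. Then every $U$-homological element of $\fg_\od$ is $U$-conjugate to an element of $\fk=\Lie\KK$.
\end{thm}

The corresponding statement for $\GG_0$-conjugacy is Thm.~2.15 of \cite{SSh}. Compact orbits are much smaller, so they give more information. For instance, an odd element $\left(\begin{smallmatrix}0&b\\ c&0\end{smallmatrix}\right)$ of $\mathfrak{gl}(1|1)$ with $bc\neq0$ is always $\GG_0$-conjugate into $\mathfrak{q}(1)$, but it is $U$-conjugate into $\mathfrak{q}(1)$ only if $|b|=|c|$.

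We apply Theorem \ref{thm fixed point} to an element whose coordinates have very different absolute values, and this forces a whole subspace into $\fk$ (Lemma \ref{lemma subspace}). That settles all basic classical superalgebras at once. The queer and periplectic families each need one more element.

\subsection{Results used from the literature}
Beyond foundational facts, we quote two results, stated in Section \ref{section ideals}. One is the list of minimal ideals, due to Kac and Serganova. The other is that the subgroups constructed in \cite{SSh} and \cite{SV} are splitting. Both are also used in \cite{SSV}, and neither says anything about an arbitrary splitting subgroup. In particular, our proof still depends on Kac's classification.

The odd function $\beta$ in the proof of Theorem \ref{thm fixed point} comes from the localization method of Schwarz and Zaboronsky \cite{SZ}, and versions of it appear in \cite{SSh} and \cite{SV}. One could also derive Theorem \ref{thm fixed point} from the volume criterion of \cite{SSV} and the acyclicity lemma of \cite{SV}; our direct argument uses only Haar measure on $U$. The passage from simple to arbitrary supergroups follows the outline of Section 8 of \cite{SSV}, with Lemma \ref{lemma normal} in place of volumes.

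\subsection{Outline of article}
Section \ref{section splitting} collects formal properties of splitting subgroups. Section \ref{section compact} proves Theorem \ref{thm fixed point} and its consequence for subspaces. Section \ref{section ideals} states the quoted results, and Section \ref{section conjugacy} proves Theorem \ref{thm main}.

\section{Quasireductive supergroups and splitting subgroups}\label{section splitting}

\subsection{Supergroups and superalgebras}
The ground field is $\C$, and subgroups are closed. The supergroups $\GG,\KK,\NN,\dots$ have Lie superalgebras $\fg,\fk,\fn,\dots$, and $gx$ denotes the adjoint action of $g\in\GG_0$ on $x\in\fg$. We identify $\GG$ with its Harish-Chandra pair $(\GG_0,\fg)$. Under this correspondence there is an isomorphism of superalgebras
\begin{equation}\label{eq koszul}
\C[\GG]\cong\C[\GG_0]\otimes\Lambda,\qquad \Lambda={\textstyle\bigwedge}(\fg_\od^*),
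\end{equation}
in which left translations by $\GG_0$ act on the first factor only (see \cite{Ko}, \cite{CF}).

From now on $\GG$ is quasireductive, hence so are its normal subgroups and quotients. Let $\GG^{odd}$ be the smallest subgroup of $\GG$ whose Lie superalgebra contains $\fg_\od$. It is connected and normal, $\GG/\GG^{odd}$ is purely even, and $(\GG^{odd})^{odd}=\GG^{odd}$.

\subsection{Splitting subgroups}
Let $\KK\sub\GG$ be quasireductive. Then $\GG/\KK$ is a smooth affine supervariety with underlying variety $\GG_0/\KK_0$ and tangent space $\fg/\fk$ at the base point, and the functor $\Ind_\KK^\GG$ is exact (see \cite{MT} and Section 2 of \cite{SSh}). By definition, $\KK$ is splitting if and only if there is a $\GG$-invariant functional
\[
\lambda_{\GG/\KK}:\C[\GG/\KK]\to\C\qquad\text{with}\qquad\lambda_{\GG/\KK}(1)=1.
\]
The next lemma is essentially contained in \cite{SSh}.

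\begin{lemma}\label{lemma formal}
\begin{enumerate}
\item If $\KK$ is splitting in $\LL$ and $\LL$ is splitting in $\GG$, then $\KK$ is splitting in $\GG$.
\item If $\KK_j$ is splitting in $\GG_j$ for each $j$, then $\prod\KK_j$ is splitting in $\prod\GG_j$.
\item Images and preimages of splitting subgroups under a quotient map $\pi:\GG\to\GG/\NN$ are splitting.
\item $\GG^{odd}$ is splitting in $\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use $\lambda_{\GG/\LL}\circ\Ind_\LL^\GG(\lambda_{\LL/\KK})$, and for (2) use the tensor product of the functionals. For (3), note that $\C[\pi(\GG)/\pi(\KK)]\sub\C[\GG/\KK]$, with equality if $\NN\sub\KK$. Part (4) holds because the coordinate ring of the reductive group $\GG/\GG^{odd}$ is a semisimple module.
\end{proof}

\subsection{Normal subgroups}

\begin{lemma}\label{lemma normal}
If $\KK$ is splitting in $\GG$ and $\NN\sub\GG$ is connected and normal, then $\KK\cap\NN$ is splitting in $\NN$.
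\end{lemma}

\begin{proof}
The subgroups $\KK\cap\NN$ and $\LL=\KK\NN$ are quasireductive. The $\LL$-module $M=\C[\LL/\KK]$ restricts to the $\NN$-module $\C[\NN/(\KK\cap\NN)]$. Suppose that $\KK\cap\NN$ is not splitting in $\NN$. As $\NN$ is connected, this means that $1$ lies in the image of the action map $\mu:\fn\otimes M\to M$, which is a map of $\LL$-modules. By exactness, the image of $\Ind_\LL^\GG\mu$ contains $\Ind_\LL^\GG\C$, and hence contains $1$.

Since $\fn$ is a $\GG$-module, we may regard $\Ind_\LL^\GG\mu$ as a map
\[
\fn\otimes\C[\GG/\KK]\to\C[\GG/\KK].
\]
By Frobenius reciprocity it is the action map, for both are $\GG$-maps and they agree after composing with the restriction $\C[\GG/\KK]\to M$. Thus $1\in\fn\,\C[\GG/\KK]$, which gives the contradiction $\lambda_{\GG/\KK}(1)=0$.
\end{proof}

We recover Lem.~2.12 of \cite{SSh}.

\begin{cor}\label{cor odd ideal}
If $\GG$ is connected and $\fa\sub\fg_\od$ is an ideal of $\fg$, then $\fa\sub\fk$ for every splitting subgroup $\KK$.
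\end{cor}

\begin{proof}
Let $\NN$ be the normal subgroup given by the pair $(1,\fa)$. Then $\C[\NN/(\KK\cap\NN)]$ is the exterior algebra on $(\fa/(\fa\cap\fk))^*$, and $\fa$ acts on it by contractions. If $\fa\not\sub\fk$, then $1$ is in the image of a contraction, contrary to Lemma \ref{lemma normal}.
\end{proof}

\section{Homological elements and compact forms}\label{section compact}

\subsection{Compact forms}
Fix $U$ and $\sigma$ as in the introduction. We use the following standard facts (see Chpt.~5 of \cite{OV}). If $f\in\C[\GG_0]$, then $\overline{f\circ\sigma}\in\C[\GG_0]$. Every reductive subgroup of $\GG_0$ has a $\sigma$-stable conjugate, and a $\sigma$-stable subgroup meets $U$ in a Zariski dense subgroup. Every subtorus of a $\sigma$-stable torus is $\sigma$-stable. We call a subgroup $\KK\sub\GG$ \emph{$\sigma$-stable} if $\KK_0$ is. This property is preserved under conjugation by $U$.

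\subsection{The fixed point theorem}

\begin{proof}[Proof of Theorem \ref{thm fixed point}]
Put $A=\C[\GG/\KK]\sub\C[\GG]$ and $\lambda=\lambda_{\GG/\KK}$, and write $f_0$ for the restriction of $f\in A$ to $\GG_0$. Let $x$ be $U$-homological, with torus $T$. It acts on $A$ as an odd derivation. Suppose that $u^{-1}x\notin\fk$ for all $u\in U$, so that this vector field vanishes at no point $u\KK$.

We first construct an odd $\beta\in A$ such that $\phi=x\beta$ satisfies
\begin{equation}\label{eq phi}
x\phi=0,\qquad 0<\phi_0\leq1\ \text{ on }U.
\end{equation}
Since $\GG/\KK$ is affine and $U$ is compact, there are odd $b_1,\dots,b_r\in A$ such that the functions $h_i=(xb_i)_0$ have no common zero on $U$. As $\KK$ is $\sigma$-stable, $\overline{h_i\circ\sigma}$ lies in $\C[\GG_0/\KK_0]$, so it lifts to an even $a_i\in A$. Set $\beta=\sum a_ib_i$. Odd functions restrict to zero on $\GG_0$, so
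\[
(x\beta)_0=\sum|h_i|^2>0\quad\text{on }U.
\]
Now average $\beta$ over $T\cap U$. This keeps $(x\beta)_0$ positive on $U$, because $T$ fixes $x$. The new $\beta$ is $T$-invariant, so $x(x\beta)=x^2\beta=0$. After rescaling $\beta$ we have \eqref{eq phi}.

For $m\geq1$ we have $\phi^m=x(\beta\phi^{m-1})$, hence $\lambda(\phi^m)=0$. Therefore
\begin{equation}\label{eq one}
\lambda\big((1-\phi)^n\big)=1\qquad\text{for all }n\geq0.
\end{equation}

On the other hand, use \eqref{eq koszul} to view $f\in A$ as a $\Lambda$-valued function on $\GG_0$. The average of its left translates by $U$ is the constant function $\int_Uf(u)\,du$, which lies in the finite-dimensional space $A\cap\Lambda$. By invariance of $\lambda$,
\begin{equation}\label{eq average}
\lambda\big((1-\phi)^n\big)=\lambda\Big(\int_U(1-\phi(u))^n\,du\Big).
\end{equation}
By \eqref{eq phi} there is $\theta\in(0,1)$ such that the scalar part of $1-\phi(u)\in\Lambda$ lies in $[0,\theta]$ for all $u\in U$. The remaining part is bounded on $U$, and its $(q+1)$-st power is zero, where $q=\dim\fg_\od$. By the binomial formula, $(1-\phi(u))^n=O(n^q\theta^n)$ uniformly on $U$. So \eqref{eq average} tends to $0$ as $n\to\infty$, contradicting \eqref{eq one}.
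\end{proof}

\subsection{From elements to subspaces}
Fix a $\sigma$-stable maximal torus $H\sub\GG_0$.

\begin{definition}
Let $\fe\sub\fg_\od$ be a subspace with $[\fe,\fe]\sub\Lie H$, and let $T_\fe\sub H$ be the smallest subtorus whose Lie algebra contains $[\fe,\fe]$. We call $\fe$ \emph{diagonal} if $T_\fe$ acts trivially on $\fe$, and $\fe$ has a basis of common eigenvectors for the connected centralizer of $T_\fe$ in $\GG_0$.
\end{definition}

\begin{lemma}\label{lemma subspace}
Let $\fe\sub\fg_\od$ be diagonal, and let $\KK$ be a $\sigma$-stable splitting subgroup. Then $\fe\sub u\fk$ for some $u\in U$.
\end{lemma}

\begin{proof}
Write $T=T_\fe$, and let $Z$ be the connected centralizer of $T$ in $U$. There is a basis $y_1,\dots,y_r$ of $\fe$ with $zy_j=\chi_j(z)y_j$ for $z\in Z$. Since $Z$ is compact, $|\chi_j(z)|=1$.

Let $Y$ be the set of fixed points of $T\cap U$ on $U/(U\cap\KK_0)$. It is a compact submanifold, and its tangent space at each point is the image of $(\Lie U)^{T\cap U}=\Lie Z$. Hence the $Z$-orbits in $Y$ are open, and there are finitely many. Let $u_1,\dots,u_m\in U$ represent them.

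Suppose that $\fe\not\sub u_i\fk$ for every $i$, and choose nonzero linear forms $\ell_i$ on $\fe$ which vanish on $\fe\cap u_i\fk$. The set
\[
\Omega=\{x\in\fe:\ \ell_i(zx)\neq0\ \text{ for all }i\text{ and all }z\in Z\}
\]
is open in the usual topology, by compactness of $Z$. It contains $\sum_jR^jy_j$ for large real $R$, because the last nonzero term of $\sum_jR^j\chi_j(z)\ell_i(y_j)$ then dominates the others.

For every character $\chi\neq1$ of $T$, the quadratic form $x\mapsto d\chi(x^2)$ is nonzero on $\fe$, by minimality of $T$. There are countably many such forms, so we may choose $x\in\Omega$ at which none of them vanishes. Then any algebraic subgroup of $\GG_0$ whose Lie algebra contains $x^2$ contains $T$.

By Theorem \ref{thm fixed point}, $x\in u\fk$ for some $u\in U$. Then $x^2\in u\fk$, so $T\sub u\KK_0u^{-1}$, and the coset of $u$ lies in $Y$. Hence $u\fk=zu_i\fk$ for some $i$ and some $z\in Z$. Now $z^{-1}x\in\fe\cap u_i\fk$, so $\ell_i(z^{-1}x)=0$. This contradicts $x\in\Omega$.
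\end{proof}

\section{Minimal ideals and their splitting subgroups}\label{section ideals}

\subsection{Minimal ideals}
The following combines Kac's description of the classical Lie superalgebras and their derivations \cite{K} with Lem.~5.6 and Section 6 of \cite{S}. See also Section 2.5 of \cite{ES}.

\begin{thm}[Kac, Serganova]\label{thm ideals}
Let $\GG$ be quasireductive, and assume that $\fg$ has no nonzero abelian ideal. Then each minimal ideal $\fs$ of $\fg$ is of one of the following types:
\begin{enumerate}
\item[(a)] basic classical: $\mathfrak{sl}(m|n)$ with $m\neq n$, $\mathfrak{psl}(n|n)$ with $n\geq2$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $G(3)$ or $F(4)$;
\item[(b)] $\mathfrak{psq}(n)$ with $n\geq3$;
\item[(c)] $\mathfrak{spe}(n)$ with $n\geq3$;
\item[(d)] $\fr$ or $\fr\otimes\C[\xi]$, where $\fr$ is a simple Lie algebra and $\xi$ is odd.
\end{enumerate}
Moreover, $\Der(\fs)_\od=\fs_\od\oplus\C\partial$. Here $\partial$ is the bracket with the odd identity matrix for $\mathfrak{psq}(n)$, $\partial=\partial/\partial\xi$ for $\fr\otimes\C[\xi]$, and $\partial=0$ in all other cases.
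\end{thm}

Note that $\partial^2=0$ and $\partial(\fs_\ev)=0$. Let $\cS\sub\widehat{\cS}$ be the connected subgroups of $GL(\fs)$ with Lie superalgebras $\fs\sub\fs\oplus\C\partial$. They exist and are quasireductive, because the centre of $\fs_\ev$ is zero or is spanned by a grading operator.

\subsection{The subspace $\fv$}\label{section v}
We define a subspace $\fv\sub\fs_\od$ in each type.

In type (a), we use the roots of $\fs$ and their invariant form $(-,-)$, except that for $\mathfrak{psl}(n|n)$ we use those of $\mathfrak{gl}(n|n)$. Root spaces are one-dimensional, even roots are non-isotropic, and twice a non-isotropic odd root is an even root \cite{K}. Choose mutually orthogonal, linearly independent isotropic roots $\alpha_1,\dots,\alpha_d$ with $d$ maximal. Let $\fv$ be the span of the root vectors $e_{\pm\alpha_i}$.

In types (b) and (c), put $k=\lfloor n/2\rfloor$. We index the rows and columns of $n\times n$ matrices by $\pm1,\dots,\pm k$, together with $0$ if $n$ is odd, and write $E_{ab}$ for the matrix units.
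\begin{itemize}
\item For $\mathfrak{psq}(n)$, the even part is $\mathfrak{gl}(n)$ modulo scalars. The odd part consists of the symbols $\Pi X$ with $X$ traceless, and $[\Pi X,\Pi Y]=XY+YX$. The group $\cS_0=PGL(n)$ acts by conjugation.
\item For $\mathfrak{spe}(n)$, the even part is $\mathfrak{sl}(n)$. The odd part is the direct sum of the symmetric matrices $B$ and the skew-symmetric matrices $C$. Both summands are abelian, and $[B,C]=BC$. An element $g\in SL(n)$ acts by $B\mapsto gBg^t$ and $C\mapsto(g^t)^{-1}Cg^{-1}$.
\end{itemize}
In both types, let $\fv$ consist of the odd elements which are block diagonal for the partition of the indices into the sets $\{a,-a\}$.

In type (d), let $\fv=\fs_\od$.

\subsection{Existence of splitting subgroups}
The next result is taken from Thm.~1.1 of \cite{SSh} and Section 5.4 of \cite{SV}. It is also summarized in Example 2.1 of \cite{ESS}.

\begin{thm}[Serganova--Sherman, Serganova--Vaintrob]\label{thm existence}
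\begin{enumerate}
\item[(a)] Let $\fs$ be of type (a), and let $\widetilde{\cS}$ be $GL(n|n)$ if $\fs=\mathfrak{psl}(n|n)$, and $\cS$ otherwise. Then $\widetilde{\cS}$ has a splitting subgroup whose Lie superalgebra has odd part spanned by the $e_{\pm\alpha_i}$.
\item[(b)] The subgroups $Q(2)^k\sub Q(2k)$ and $Q(2)^k\times Q(1)\sub Q(2k+1)$ are splitting.
\item[(c)] The same holds with the periplectic supergroups $Pe$ in place of $Q$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor existence}
In every type, $\widehat{\cS}$ has a splitting subgroup whose Lie superalgebra has odd part $\fv\oplus\C\partial$.
\end{cor}

\begin{proof}
In type (d), take $\widehat{\cS}$ itself. Otherwise $\widetilde{\cS}$, $Q(n)$ or $Pe(n)$ acts on $\fs$, and its image $\LL\sub GL(\fs)$ satisfies $\LL^{odd}=\widehat{\cS}$. Take the image in $\LL$ of the subgroup from Theorem \ref{thm existence}, and intersect it with $\widehat{\cS}$. The result is splitting by Lemmas \ref{lemma formal}(3) and \ref{lemma normal}.
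\end{proof}

\section{Conjugacy of Sylow subgroups}\label{section conjugacy}

We will show that every quasireductive $\GG$ has the following property.
\begin{enumerate}
\item[$(*)$] There is a splitting subgroup $\OO\sub\GG$ such that, for every splitting subgroup $\KK\sub\GG$, we have $g\fo_\od\sub\fk$ for some $g\in\GG_0$.
\end{enumerate}
This implies Theorem \ref{thm main}. Indeed, $\OO^{odd}$ is splitting in $\GG$ by Lemma \ref{lemma formal}, and $g\fo_\od\sub\fk$ gives $g\OO^{odd}g^{-1}\sub\KK$. If $\KK$ is minimal, this inclusion is an equality. The proof of $(*)$ has three steps.

\subsection{Step 1: minimal ideals}

\begin{prop}\label{prop simple}
Let $\fs$ be of one of the types (a)--(d), and let $\KK$ be splitting in $\cS$. Then $g\fv\sub\fk$ for some $g\in\cS_0$.
\end{prop}

In type (d) this is Corollary \ref{cor odd ideal}. In the other types, let $H\sub\cS_0$ be the maximal torus defining the roots in type (a), and the diagonal torus in types (b) and (c). Choose $U$ so that $H$ is $\sigma$-stable, taking the image of $SU(n)$ in types (b) and (c). After conjugating $\KK$, we may assume that it is $\sigma$-stable.

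\subsubsection{Basic classical superalgebras}
By Lemma \ref{lemma subspace} it suffices to check that $\fv$ is diagonal. A sum of two of the roots $\pm\alpha_i$ is isotropic, so it is not an even root. Thus $[\fv,\fv]$ is spanned by the elements $h_i=[e_{\alpha_i},e_{-\alpha_i}]$, which we normalize so that $\gamma(h_i)=(\gamma,\alpha_i)$ for all roots $\gamma$. They commute with $\fv$, so $T_\fv$ acts trivially on $\fv$.

The connected centralizer of $T_\fv$ is generated by $H$ and the root subgroups of even roots $\gamma$ orthogonal to all $\alpha_i$. Suppose that $\delta=\gamma\pm\alpha_i$ is a root for such a $\gamma$. Then $\delta$ is odd and $(\delta,\delta)=(\gamma,\gamma)\neq0$, so $2\delta$ is an even root. Its Cartan integer with $\gamma$ is $2(2\delta,\gamma)/(\gamma,\gamma)=4$, which cannot occur in the reduced root system of $\fs_\ev$. Hence these root subgroups fix every $e_{\pm\alpha_i}$, and $\fv$ is diagonal.

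\subsubsection{A partition}
In types (b) and (c), write $a\sim b$ if $a=b$ or $E_{ab}\in\fk$. For any $\sigma$-stable $\KK$ this is an equivalence relation, because $\sigma(E_{ab})=-E_{ba}$ and $[E_{ab},E_{bc}]=E_{ac}$ for $a\neq c$.

\subsubsection{The queer superalgebra}
This case is close to the proof of Prop.~3.13 of \cite{SSh}. Let $\fe$ consist of the $\Pi X$ with $X$ a traceless diagonal matrix. Then $[\fe,\fe]$ contains all $E_{aa}+E_{bb}$ with $a\neq b$. These span $\Lie H$ since $n\geq3$, so $T_\fe=H$ and $\fe$ is diagonal. By Lemma \ref{lemma subspace} we may assume that $\fe\sub\fk$, and hence $H\sub\KK_0$.

Choose $\Pi X\in\fe$ whose entries satisfy $x_a\neq\pm x_b$ for $a\neq b$. Then
\[
[E_{ab},\Pi X]=(x_b-x_a)\Pi E_{ab},\qquad[\Pi E_{ab},\Pi X]=(x_a+x_b)E_{ab}.
\]
Since $\fk$ is $H$-stable, it follows that $\fk_\od$ consists of all odd elements which are block diagonal for $\sim$. Let $n_1,n_2,\dots$ be the sizes of the blocks.

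Apply Theorem \ref{thm fixed point} to $\Pi Y$, where $Y$ is a square-zero matrix of rank $\lfloor n/2\rfloor$. A conjugate of $Y$ is block diagonal, so $\sum\lfloor n_i/2\rfloor\geq\lfloor n/2\rfloor$, and at most one $n_i$ is odd. The blocks can therefore be divided into pairs and at most one singleton, and a permutation matrix carries $\fv$ into $\fk$.

\subsubsection{The periplectic superalgebra}
Put $B_{ab}=E_{ab}+E_{ba}$ and $C_{ab}=E_{ab}-E_{ba}$, regarded as odd elements. Let $\fe$ be the span of all $B_{a,-a}$ and $C_{a,-a}$. Then $[\fe,\fe]$ is spanned by the matrices $E_{aa}-E_{-a,-a}$. So $T_\fe$ fixes $\fe$ and has connected centralizer $H$, and $\fe$ is diagonal. By Lemma \ref{lemma subspace} we may assume that $\fe\sub\fk$, and hence $T_\fe\sub\KK_0$. Since $\fv$ is spanned by $\fe$ and the $B_{aa}$, we must show that $B_{aa}\in\fk$ for all $a$.

We claim that
\begin{equation}\label{eq pe}
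B_{ab}\in\fk\iff a\sim-b.
\end{equation}
Both sides hold if $a=-b$, so let $a\neq-b$. Then $[E_{a,-b},B_{-b,b}]$ is a nonzero multiple of $B_{ab}$, which proves $\Leftarrow$. If $b\neq0$, then $[B_{ab},C_{b,-b}]$ is a nonzero multiple of $E_{a,-b}$, which proves $\Rightarrow$. For $b=0$, the cases already proved give
\[
B_{0a}\in\fk\ \Rightarrow\ 0\sim-a\ \Rightarrow\ B_{-a,0}=B_{0,-a}\in\fk\ \Rightarrow\ 0\sim a.
\]
This establishes \eqref{eq pe}. Since $B_{ab}=B_{ba}$, it follows that $a\mapsto-a$ permutes the equivalence classes.

Let $W$ be the space of symmetric matrices in $\fk_\od$. The $B_{ab}$ with $a\neq-b$ have distinct nonzero $T_\fe$-weights, and the others lie in $W$. So $W$ is spanned by the $B_{ab}$ with $a\sim-b$.

Suppose that some class $J$ differs from $-J$. Then every $B\in W$ is the direct sum of a block $\left(\begin{smallmatrix}0&M\\ M^t&0\end{smallmatrix}\right)$ indexed by $J\cup-J$, with $M$ square, and a block on the other indices. As $M$ and $M^t$ have the same singular values, $B$ has a repeated singular value. However, the symmetric matrix $D=\diag(1,2,\dots,n)$ is an odd element with $[D,D]=0$. By Theorem \ref{thm fixed point}, $uDu^t\in W$ for some $u\in SU(n)$, and this matrix has distinct singular values. This contradiction shows that $a\sim-a$ for all $a$, so $B_{aa}\in\fk$ by \eqref{eq pe}. Proposition \ref{prop simple} is proved. \qed

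\begin{remark}
The matrix $D$ is $SL(n)$-conjugate to an element of $\fe$. So the last argument would give nothing with $\cS_0$ in place of $U$.
\end{remark}

\subsection{Step 2: no abelian ideals}
We prove $(*)$ when $\GG=\GG^{odd}$ and $\fg$ has no nonzero abelian ideal. Let $\fs_1,\dots,\fs_m$ be the minimal ideals of $\fg$, and attach to them $\partial_j$, $\fv_j$ and $\cS_j\sub\widehat{\cS}_j$ as in Section \ref{section ideals}.

Each $\fs_j$ has trivial centre. Hence their sum is direct, and its centralizer in $\fg$ is an ideal containing no minimal ideal, so is zero. Thus $\GG\to\prod GL(\fs_j)$ has finite kernel. By Lemma \ref{lemma formal}(3) we may replace $\GG$ by its image. Since $\GG=\GG^{odd}$, Theorem \ref{thm ideals} gives
\[
\prod\cS_j\sub\GG\sub\prod\widehat{\cS}_j,\qquad\fg=\fd\oplus\bigoplus\fs_j,
\]
where $\fd$ is a subspace of $\bigoplus\C\partial_j$. The quotient $\prod\widehat{\cS}_j/\cS_j$ is abelian, so $\GG$ is normal in $\prod\widehat{\cS}_j$.

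Let $\OO$ be the intersection of $\GG$ with the product of the subgroups from Corollary \ref{cor existence}. It is splitting in $\GG$ by Lemmas \ref{lemma formal}(2) and \ref{lemma normal}, and
\[
\fo_\od=\fd\oplus\bigoplus\fv_j.
\]

Now let $\KK\sub\GG$ be splitting. The elements of $\fd$ have square zero and are fixed by $\GG_0$. Applying Theorem \ref{thm fixed point} to a $\sigma$-stable conjugate of $\KK$, we get $\fd\sub\fk$. By Lemma \ref{lemma normal}, $\KK\cap\cS_j$ is splitting in $\cS_j$, so Proposition \ref{prop simple} gives $g_j\in(\cS_j)_0$ with $g_j\fv_j\sub\fk$. Then $g=g_1\cdots g_m$ satisfies $g\fo_\od\sub\fk$.

\subsection{Step 3: the general case}
We use induction on $\dim\fg_\ev+\dim\fg_\od$. If $\OO$ satisfies $(*)$ for $\GG^{odd}$, then it does so for $\GG$. Indeed, it is splitting in $\GG$ by Lemma \ref{lemma formal}, and every splitting subgroup of $\GG$ meets $\GG^{odd}$ in a splitting subgroup by Lemma \ref{lemma normal}. So we may assume that $\GG=\GG^{odd}$. By Step 2, we may also assume that $\fg$ has a nonzero abelian ideal $\fa$.

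There is then a normal subgroup $\NN$ with $\fn\neq0$, such that $\fn_\od\sub\fk$ for every splitting $\KK$. If $\fa_\ev=0$, take the pair $(1,\fa)$ and use Corollary \ref{cor odd ideal}. Otherwise, $\fa_\ev$ is a nonzero abelian ideal of $\fg_\ev$, so its elements act semisimply on $\fg$. They also act with square zero, as $[\fa,[\fa,\fg]]=0$, so they are central. In this case let $\NN$ be the purely even group of elements of $\GG_0$ acting trivially on $\fg$.

By induction, $\GG/\NN$ has a subgroup satisfying $(*)$. Let $\OO\sub\GG$ be its preimage, and let $\KK\sub\GG$ be splitting. By Lemma \ref{lemma formal}(3), $\OO$ is splitting in $\GG$ and the image of $\KK$ is splitting in $\GG/\NN$. Since $\GG_0$ maps onto $(\GG/\NN)_0$, there is $g\in\GG_0$ with
\[
g\fo_\od\sub\fk_\od+\fn_\od=\fk_\od.
\]
This proves $(*)$, and with it Theorem \ref{thm main}. \qed

\end{document}
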